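# Queue overflow exponents for scheduling with observation control under arbitrary probing constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduler serves several queues over randomly varying channels. In each slot it sees only a part of the channel state, which it selects using its past observations. The goal is to make the probability of a large backlog decay as fast as possible. The best decay rate is known when the channels are independent over time and the subsets that can be probed are disjoint. We determine it for arbitrary finite observation structures, including overlapping subsets, and for every monotone norm of the backlog. The channels may be correlated in time, for example through a hidden Markov chain with positive transition probabilities. Under a mild nondegeneracy condition, the optimal exponent is the dual-norm distance from the origin to the set where a risk-sensitive growth rate is positive. We establish a lower bound on the overflow probability of every policy and construct a policy that attains it up to an explicit sublinear term in the exponent. We also construct a single policy that attains the optimal exponent, whenever it is positive and finite, without knowing the channel or arrival statistics. For symmetric on–off channels under moderate load, two freely chosen probes per slot are shown to be as good as full channel information.

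## I. Introduction

A base station can rarely measure the channels of all its users before it transmits. Pilots and feedback consume time and bandwidth, so it probes a few channels and serves one of them. Similar restrictions arise when measurements are noisy, or when acknowledgments are the only feedback. For delay-sensitive traffic, stability of the queues is not enough. The relevant quantity is the rate at which the probability of a backlog of size $B$ decays as $B$ grows.

With full channel state information, this problem is well understood. Symmetric on–off channels were analyzed in [1]. The exponential rule was shown in [2] to give the best exponent for the longest queue, and the total backlog was treated in [3]. A general method based on Lyapunov drift was developed in [4].

With partial information, the scheduler must also decide what to observe, as in the sequential design of experiments [5], [6]. Gopalan, Caramanis and Shakkottai [7] found the throughput region when one subset from a given family can be probed in each slot. In [8] they obtained the optimal exponent for the longest queue when the channels are independent over time and the subsets are singletons or, more generally, *disjoint*. Their policies need no channel statistics. For partially observed Markov channels, throughput was studied in [9], [10].

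Disjointness excludes the basic constraint that any $m$ of the $N$ channels may be probed, for $1<m<N$. When subsets overlap, the same users can be served through different subsets, whose joint laws carry different risks. When channels have memory, a probe also affects what is known later. To our knowledge, the optimal exponent has remained undetermined in both cases.

In this work we resolve both cases. Specifically,

1. we establish a lower bound of order $B^{-2}e^{-\theta^*B}$ on the overflow probability of every policy, where $\theta^*$ is defined in (5);
2. we construct a policy with overflow probability at most $\exp\{-\theta^*B+O(B^{2/3})\}$, with remainder $O(B^{1/2})$ for independent slots;
3. we construct one policy that attains the exponent $\theta^*$ under every admissible law with $0<\theta^*<\infty$.

For the model of [8], with arrival vector $\lambda$, channel rates $R_i$ and an *arbitrary* family $\mathcal A$ of subsets, the exponent for the longest queue is

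$$
\theta^*=\inf_{w\ge0,\ \sum_i w_i=1}\ \max_{I\in\mathcal A}\ \sup\Big\{\theta\ge0:\ \mathsf E\exp\Big[\theta\Big(w\cdot\lambda-\max_{i\in I}w_iR_i\Big)\Big]\le1\Big\}.\tag{1}
$$

The proofs draw on several established ideas. The exponent of a single queue is the root of a limiting cumulant generating function [11], and controlled overflow is connected to risk-sensitive control [12]. We use exponential drift bounds [13], a smoothed potential in the spirit of [4], [14], frames as in [10], and exploration of vanishing frequency as in [6], [15]. The main difficulty is that the controlled growth rate is not convex and may vanish on the boundary of the region where the queue weights must lie. We prove a quantitative margin inside that region, and design a potential whose curvature is dominated by this margin at every backlog level.

Section II formulates the problem, and Section III introduces two auxiliary optimization problems. Section IV contains the lower bound, Section V a criterion for attaining it, and Section VI policies that satisfy the criterion. Section VII works out an example, and Section VIII concludes. The proofs are in the appendices.

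Throughout, $x^+$ is the coordinatewise positive part, $e_i$ is the $i$th unit vector, and inequalities between vectors are coordinatewise. Logarithms are natural, $\inf\emptyset=\infty$, and *iid* means independent and identically distributed.

## II. Problem formulation

There are $N$ queues. The channels, the arrivals and any measurement noise are described by a stationary process $\{S_t:t\ge1\}$ on a finite set $\mathbb S$, each element of which has positive probability.

### A. The observation constraint

We are given a finite set $\mathcal R$ of *rules*, a finite set $\mathcal O$ of observations, and maps $o:\mathcal R\times\mathbb S\to\mathcal O$ and $y:\mathcal R\times\mathcal O\to\mathbb R^N$. In slot $t$ the scheduler selects a rule $\rho_t$ and observes $O_t=o(\rho_t,S_t)$. The net input is $Y_t=y(\rho_t,O_t)$, and

$$
Q(t)=(Q(t-1)+Y_t)^+,\qquad Q(0)=0.
$$

We write $\bar y(\rho,s):=y(\rho,o(\rho,s))$.

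A *policy* selects $\rho_t$ as a function of $O_1,\dots,O_{t-1}$ and of a random seed that is independent of the states. We denote by $\mathcal G_t$ the $\sigma$-field generated by the seed and $S_1,\dots,S_t$.

In the *subset model* of [7], [8], a rule consists of a set $I\in\mathcal A$ and a map from the rates $(R_i)_{i\in I}$ to a user $i\in I$. The observation consists of these rates and the arrivals, and the net input is the arrival vector minus $R_ie_i$. Noisy probes, sequential probing within a slot, and acknowledgment feedback correspond to other choices of $o$ and $y$.

### B. The performance metric

We measure the backlog with a norm $\|\cdot\|$ that is nondecreasing in the absolute value of each coordinate, and we denote its dual by $\|\cdot\|_*$. The $\ell_\infty$ norm gives the longest queue, and the $\ell_1$ norm gives the total backlog. We choose units so that $\|e_i\|=1$ for all $i$. Both $\|\cdot\|$ and $\|\cdot\|_*$ then lie between the $\ell_\infty$ and $\ell_1$ norms. We fix $b\ge1$ such that $\|y\|\le b$ everywhere, so that $\|Q(t)-Q(t-1)\|\le b$.

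For a given policy, let $\underline F(B)$ and $\overline F(B)$ be the lower and upper limits, as $T\to\infty$, of

$$
\frac1T\sum_{t=1}^T\mathsf P(\|Q(t)\|\ge B).
$$

For an ergodic policy, both equal the steady-state overflow probability. Let $\mathcal J(B)$ be the infimum of $\underline F(B)$ over all policies. The problem is to find the decay rate of $\mathcal J(B)$ and to attain it with a policy that does not depend on $B$.

### C. Distributional assumptions

Two assumptions are in force throughout.

**(M)** There is $\kappa\ge1$ such that, for all $t$, $E\in\sigma(S_1,\dots,S_t)$ and $E'\in\sigma(S_{t+1},S_{t+2},\dots)$,

$$
\kappa^{-1}\mathsf P(E)\mathsf P(E')\le\mathsf P(E\cap E')\le\kappa\,\mathsf P(E)\mathsf P(E').
$$

**(N)** There is no rule $\rho$ and nonzero $w\ge0$ such that $w\cdot\bar y(\rho,s)=0$ for all $s\in\mathbb S$.

Assumption (M) holds with $\kappa=1$ for iid states. It also holds for every Markov chain with positive transition probabilities, whether or not its state is observed. Products of Gilbert–Elliott channels are an example.

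In the subset model, (N) holds if some state has zero rates and positive arrivals at all queues. It also holds if the arrivals are a constant vector $\lambda$ with positive entries and the rate vector has as its support a product of sets with at least two elements each. Indeed, some state then has $w_iR_i\ne w\cdot\lambda$ for all $i$.

## III. Two auxiliary optimization problems

The first problem defines the optimal exponent. The second defines the weights that our policies assign to the queues.

### A. Optimization Problem I

A *plan* of length $L$ is a deterministic decision tree that selects $L$ successive rules, using only the observations made since its start. Let $\Pi_L$ be the finite set of these plans. For $\pi\in\Pi_L$, let $X^\pi$ be the total net input when $\pi$ is run on slots $1,\dots,L$. For $z\ge0$ we set

$$
M^\pi(z):=\mathsf E\,e^{z\cdot X^\pi},\qquad M_L(z):=\min_{\pi\in\Pi_L}M^\pi(z),\qquad M_0(z):=1.
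$$

**Lemma III.1.** Suppose that at a finite stopping time $T$ a $\mathcal G_T$-measurable plan $\pi$ is started, and let $X$ be its total net input. Then

$$
\kappa^{-1}M^\pi(z)\le\mathsf E[e^{z\cdot X}\mid\mathcal G_T]\le\kappa M^\pi(z).\tag{2}
$$

Moreover, the limit

$$
\Lambda(z):=\lim_{L\to\infty}L^{-1}\log M_L(z)\tag{3}
$$

exists, is continuous in $z$, and satisfies

$$
\kappa^{-1}e^{L\Lambda(z)}\le M_L(z)\le\kappa\, e^{L\Lambda(z)},\qquad L\ge0.\tag{4}
$$

*Proof.* Appendix A. ∎

We define

$$
\theta^*:=\inf\{\|z\|_*:\ z\ge0,\ \Lambda(z)>0\}.\tag{5}
$$

By continuity, $\Lambda(z)\le0$ whenever $\|z\|_*\le\theta^*$. The next lemma provides a margin on each side of this threshold.

**Lemma III.2.** Let $\theta\in(0,\theta^*]$ be finite. There is $\gamma>0$ with the following properties.

(i) For all $v\ge0$ with $\|v\|_*\le1$,
$$\Lambda(\theta v)\le-\gamma\|v\|_*(1-\|v\|_*).$$

(ii) If $\theta=\theta^*$, there is $z^*\ge0$ with $\|z^*\|_*=\theta^*$ such that $\Lambda((1+\epsilon)z^*)\ge\gamma\epsilon/2$ for all $\epsilon\in(0,1]$.

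*Proof.* Appendix A. ∎

**Remark III.1.** For iid states, (4) gives the single-letter expression

$$
\Lambda(z)=\min_{\rho\in\mathcal R}\log\mathsf E\,e^{z\cdot\bar y(\rho,S_1)}.
$$

In the subset model with constant arrivals, the best rule for a given $I$ serves a maximizer of $z_iR_i$. Convexity along rays then turns (5) into (1) when $\|\cdot\|$ is the $\ell_\infty$ norm.

For iid states, $\theta^*>0$ if and only if for every nonzero $w\ge0$ some rule has $\mathsf E[w\cdot\bar y(\rho,S_1)]<0$. This is the usual strict stabilizability condition. Sufficiency follows from compactness and a Taylor expansion. Necessity follows from Lemma III.2(i) and Jensen's inequality.

**Remark III.2.** For correlated states, $\theta^*$ is approximated by the finite-horizon quantities $\theta^{(L)}:=\inf\{\|z\|_*:z\ge 0,\ M_L(z)>\kappa\}$. If $0<\theta^*<\infty$, then (4) and Lemma III.2(ii) give

$$
\theta^*\le\theta^{(L)}\le\theta^*+O(1/L).
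$$

### B. Optimization Problem II

Fix an integer $p\ge1$ and a number $A\ge1$, and set

$$
\beta:=\frac p{p+1},\qquad K_p:=(p+1)2^pN.
$$

On $\mathcal V:=\{v\ge0:\|v\|_*<1\}$ we define

$$
u(v):=1-\|v\|_*,\qquad g(v):=4N+\sum_{i=1}^N(1+v_i)^2,\qquad \Psi(v):=\frac{A\,g(v)}{u(v)^p}.
$$

Note that $5N\le g\le8N$. The second problem is

$$
V(q):=\max_{v\in\mathcal V}\{v\cdot q-\Psi(v)\}.\tag{6}
$$

**Lemma III.3.** The function $V$ is $1$-Lipschitz with respect to $\|\cdot\|$. For each $q\ge0$, problem (6) has a unique maximizer $v=v(q)$, and $v(0)=0$. With $u=u(v)$, the following hold.

(i) We have $-5NA\le V(q)\le\|q\|$ and $V(q)\ge\|q\|-9NA(1+\|q\|)^\beta$.

(ii) If $u>u_0>0$, then $\|q\|\le8NA(2/u_0)^{p+1}$.

(iii) If $v\ne0$, then $\|q\|\ge Au^{-p-1}$. If $v_i>0$, then $q_i\ge2Au^{-p}$.

(iv) If $K_pu^{p-1}\|x\|\le A$, then
$$
V(q+x)\le V(q)+v\cdot x+K_pu^p\|x\|^2/A.
$$

*Proof.* Appendix A. ∎

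By (iii), nearly empty queues receive zero weight. By (iv), the curvature of $V$ vanishes as the weights approach the boundary of $\mathcal V$, where the margin of Lemma III.2(i) also vanishes.

## IV. A universal lower bound

**Theorem IV.1.** If $0<\theta^*<\infty$, there is $c>0$ such that

$$
\mathcal J(B)\ge c\,B^{-2}e^{-\theta^*B},\qquad B\ge1.
$$

If $\theta^*=0$, then $B^{-1}\log\mathcal J(B)\to0$.

*Proof.* Appendix B. ∎

**Remark IV.1.** Assumption (M) cannot be replaced by the requirement that the states form an irreducible aperiodic Markov chain. Take one queue and $S_t=(\xi_{t-1},\xi_t)$, where the $\xi_t$ are independent fair bits. A rule is a guess of $\xi_{t-1}$. A correct guess gives $Y_t=-1$ and reveals $\xi_t$. A wrong guess gives $Y_t=1$ and reveals nothing about $\xi_t$.

Then $M_L(z)\ge2^{-L}e^{zL}$, so the growth rate is positive for $z>\log2$. However, after one correct guess the scheduler need never guess wrongly again. Hence $\mathcal J(B)=0$ for all $B>0$.

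## V. A criterion for asymptotic optimality

A policy *operates in frames* if it divides time into consecutive blocks and, at the start of each block, selects a length $L$ and a plan $\pi\in\Pi_L$ to run on it. For a frame that starts from backlog $q$, we write $v=v(q)$ and $u=u(v(q))$.

**Theorem V.1.** Fix $p$, $A$, positive numbers $\bar\theta,\delta,L_0$, and $u_0\in(0,1/2]$. There is a constant $C$, depending only on these quantities and on $N$ and $b$, with the following property.

Suppose that a policy operates in frames from a deterministic time $t_0$ on, and let $\theta\in(0,\bar\theta]$ be $\mathcal G_{t_0}$-measurable. Suppose that every frame with $u>u_0$ has $L\le L_0$, and that every frame with $u\le u_0$ satisfies

$$
\kappa M^\pi(\theta v)\le e^{-2\delta uL},\qquad K_p\,bLu^{p-1}\max\{1,\bar\theta b/\delta\}\le A.\tag{7}
$$

Then, for all $m\ge1$ and $B\ge1$,

$$
\mathsf P(\|Q(t_0+m)\|\ge B\mid\mathcal G_{t_0})\le e^{-\theta B+CB^\beta}+\varepsilon(Q(t_0),m),\tag{8}
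$$

where $\varepsilon(0,m):=0$ and, for $q\ne0$,

$$
\varepsilon(q,m):=\exp\Big\{\bar\theta(\|q\|+5NA)-\delta m(\|q\|+bm)^{-1/(p+1)}\Big\}.
$$

If the hypotheses hold only on an event in $\mathcal G_{t_0}$, then (8) holds on that event.

*Proof.* Appendix C. ∎

## VI. Asymptotically optimal policies

### A. Known statistics

Fix a finite $\theta\in(0,\theta^*]$ and let $\gamma$ be as in Lemma III.2. Take $p=1$ if $\kappa=1$ and $p=2$ otherwise, and set

$$
A:=K_p\,b\,\Big(1+\frac{8\log\kappa}{\gamma}\Big)\max\Big\{1,\frac{8\theta b}{\gamma}\Big\}.
$$

At the start of each frame, the policy computes $v$ and $u$ from (6) and selects

$$
L=\max\Big\{1,\Big\lceil\frac{8\log\kappa}{\gamma u}\Big\rceil\Big\},\qquad \pi\in\operatorname*{arg\,min}_{\pi'\in\Pi_L}M^{\pi'}(\theta v).\tag{9}
$$

Ties are broken in a fixed order.

**Theorem VI.1.** Under policy (9), there is $C$ such that

$$
\sup_{t\ge1}\mathsf P(\|Q(t)\|\ge B)\le\exp\{-\theta B+CB^{2/3}\},\qquad B\ge1.
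$$

For iid states, $B^{2/3}$ can be replaced by $B^{1/2}$.

*Proof.* If $u\le1/2$, then (4) and Lemma III.2(i) give

$$
\kappa M^\pi(\theta v)\le\kappa^2e^{-\gamma uL/2}\le e^{-\gamma uL/4}.
$$

For both choices of $p$ we have $Lu^{p-1}\le1+8\gamma^{-1}\log\kappa$. Thus (7) holds with $\bar\theta=\theta$, $\delta=\gamma/8$ and $u_0=1/2$. If $u>1/2$, then $L\le1+16\gamma^{-1}\log\kappa$. The claim follows from Theorem V.1 with $t_0=0$. ∎

Theorems IV.1 and VI.1 give the first main result.

**Corollary VI.1.** Whatever the value of $\theta^*\in[0,\infty]$,

$$
\lim_{B\to\infty}-\frac1B\log\mathcal J(B)=\theta^*.
$$

If $0<\theta^*<\infty$, policy (9) with $\theta=\theta^*$ attains this exponent.

**Remark VI.1.** In the iid subset model with constant arrivals, policy (9) depends only on the current backlog. It probes a subset $I$ that minimizes

$$
\mathsf E\exp\Big\{-\theta\max_{i\in I}v_iR_i\Big\},
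$$

and then serves a user in $I$ that maximizes $v_iR_i$.

### B. Unknown statistics

We now construct a policy that uses only $\mathcal R$, $\mathcal O$, $y$ and the norm. In particular, it does not know $\kappa$. Take $p=4$ and $A=1$. Time is divided into epochs $n=1,2,\dots$, each with two phases.

*Exploration.* Set

$$
J_n:=\sum_{L=1}^n|\Pi_L||\mathcal O|^L,\qquad \eta_n:=\frac{e^{-2bn^2}}{2J_n}.
$$

Let $j_n$ be the least integer such that $(1-1/(2n))^{j_n}\le\eta_n^2/(nJ_n)$. Run each plan of length at most $n$ exactly $2^{j_n}$ times in succession. Denote by $a_n$ the length of this phase and by $t_n$ the time at which it ends.

Let $\widehat M^\pi(z)$ be the average of $e^{z\cdot X}$ over the runs of $\pi$, and let $\widehat M_n:=\min_{\pi\in\Pi_n}\widehat M^\pi$. Set

$$
\theta_n:=(1-n^{-1/4})\min\Big\{n,\ \inf\{\|z\|_*:z\ge0,\ \widehat M_n(z)>e^{\sqrt n}\}\Big\}.
$$

*Scheduling.* For the next $d_n:=n\lceil n+bt_n+ba_{n+1}\rceil^2$ slots, operate in frames with

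$$
L=\min\{n,\lceil u^{-2}\rceil\},\qquad \pi\in\operatorname*{arg\,min}_{\pi'\in\Pi_L}\widehat M^{\pi'}(\theta_nv).\tag{10}
$$

The last frame is cut off when the phase ends. All phase lengths are deterministic.

We can now state the second main result.

**Theorem VI.2.** For every state law that satisfies (M), (N) and $0<\theta^*<\infty$, there is $C$ such that this policy satisfies

$$
\overline F(B)\le\exp\{-\theta^*B+CB^{4/5}\},\qquad B\ge1.
$$

*Proof.* Appendix C. ∎

Thus, ignorance of the statistics costs nothing in the exponent. The exploration phases are very long, and the construction is not meant as a practical algorithm.

## VII. An example

Consider the subset model with $N\ge2$ users and the $\ell_\infty$ norm. Each user receives $\lambda>0$ units of work per slot. The rates are independent across users and slots, equal to $0$ with probability $r\in(0,1)$ and to $1$ otherwise. Any $m$ channels may be probed, and we write $\theta^*(m)$ for the optimal exponent. For $1\le k\le N$, let

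$$
f_{k,m}(\theta):=\lambda\theta+\log\Big(r^{\min\{k,m\}}+\big(1-r^{\min\{k,m\}}\big)e^{-\theta/k}\Big),
$$

and let $\theta_{k,m}:=\inf\{\theta>0:f_{k,m}(\theta)>0\}$.

**Proposition VII.1.**

(i) We have $\theta^*(m)=\min_{1\le k\le N}\theta_{k,m}$.

(ii) If $r^m+r^{1/(N\lambda)}\le r$, then $\theta^*(m)=\theta^*(N)$.

(iii) If the condition in (ii) holds for $m=2$, then every family of two or more pairwise disjoint nonempty subsets has an optimal exponent strictly smaller than $\theta^*(2)$.

*Proof.* Appendix D. ∎

Part (i) extends the full-information analysis of [1]. Part (ii) shows that, at a fixed total load $N\lambda<1$, a number of probes that does not grow with $N$ recovers the full-information exponent exactly. For example, if $r=1/2$ and $N\lambda\le1/2$, two freely chosen probes suffice for every $N$. By (iii), probing one of two fixed halves of the users is then strictly worse.

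## VIII. Conclusion

We characterized the optimal overflow exponent of a scheduler that controls what it observes. The result covers overlapping subsets, hidden channel memory and general monotone norms, and the exponent is attainable without prior statistical knowledge.

Three questions remain. The first is the exact subexponential factor, which our bounds place between $B^{-2}$ and $e^{O(\sqrt B)}$ in the iid case. The second is the exponent for hidden Markov channels with forbidden transitions, where Remark IV.1 shows that a different formula is needed. The third is the design of computationally efficient optimal policies for correlated channels.

## Appendix A

This appendix contains the proofs of the three lemmas of Section III.

*Proof of Lemma III.1.* By (M), the conditional law of $(S_{t+1},\dots,S_{t+L})$ given $\mathcal G_t$ has a density between $\kappa^{-1}$ and $\kappa$ with respect to its stationary law. Decomposing according to the values of $T$ and $\pi$ gives (2). The same argument allows $z$ to be $\mathcal G_T$-measurable.

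Concatenating two optimal plans gives $M_{L+L'}\le\kappa M_LM_{L'}$. Conversely, after its first $L$ slots, any plan of length $L+L'$ continues as a $\mathcal G_L$-measurable plan of length $L'$. Hence $M_{L+L'}\ge\kappa^{-1}M_LM_{L'}$.

Thus $\log(\kappa M_L)$ is subadditive and $\log(M_L/\kappa)$ is superadditive. Fekete's lemma, applied to both sequences, gives (3) and (4). Each function $L^{-1}\log M_L$ vanishes at $0$ and is $b$-Lipschitz with respect to $\|\cdot\|_*$, so the same is true of $\Lambda$. ∎

*Proof of Lemma III.2.* We first find $\gamma>0$ such that, whenever $z\ge0$, $\theta\le\|z\|_*\le2\theta$ and $\Lambda(z)\le\gamma$,

$$
\Lambda(\tau z)\le\tau\Lambda(z)^+-\gamma\tau(1-\tau),\qquad 0\le\tau\le1.\tag{11}
$$

By (M), every state has conditional probability at least $\zeta:=\min_s\mathsf P(S_1=s)/\kappa$ given the past. By (N) and compactness,

$$
y_0:=\min_{\rho}\ \min_{w\ge0,\ \|w\|_*=1}\ \max_s|w\cdot\bar y(\rho,s)|>0.
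$$

Set $\eta:=\zeta y_0e^{-2\theta y_0}/2$, so that $\eta<y_0$. Let $w:=z/\|z\|_*$. We will choose $\gamma\le\theta\eta/2$, and we distinguish two cases.

*Case 1: some rule satisfies $w\cdot\bar y(\rho,s)\le\eta$ for all $s$.* For this rule, some state has $w\cdot\bar y(\rho,s)\le-y_0$. Using the rule in every slot, we obtain for $0\le x\le2\theta$

$$
\Lambda(xw)\le x\eta+\log\big(1-\zeta(1-e^{-xy_0})\big)\le x\eta-\zeta xy_0e^{-2\theta y_0}=-x\eta.
$$

Hence $\Lambda(\tau z)\le-\tau\theta\eta$, which implies (11).

*Case 2: every rule has a state with $w\cdot\bar y(\rho,s)>\eta$.* Fix an integer $k$ such that $\kappa^{-6}e^{k\theta\eta/2}\ge2$. Let $n$ be a multiple of $k$, and run a plan that attains $M_n(z)$. Set

$$
U_t:=z\cdot\sum_{j=1}^tY_j,\qquad H_t:=\mathsf E[e^{U_n}\mid\mathcal G_t].
$$

Consider an observation history of length $t$ and positive probability, and let $\pi'$ be the continuation of the plan after it. The history determines $U_t$. Replacing $\pi'$ by a plan that attains $M_{n-t}(z)$ cannot decrease $\mathsf E e^{U_n}$. By (2), this gives $\kappa^{-1}M^{\pi'}(z)\le\kappa M_{n-t}(z)$, so that

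$$
M_{n-t}(z)\le M^{\pi'}(z)\le\kappa^2M_{n-t}(z).
$$

Another application of (2), together with (4), yields

$$
\kappa^{-2}\le H_t\,e^{-U_t-(n-t)\Lambda(z)}\le\kappa^4\quad\text{a.s.}\tag{12}
$$

The ratio $D_j:=H_{jk}/H_{(j-1)k}$ has conditional mean $1$ given $\mathcal G_{(j-1)k}$. With conditional probability at least $\zeta^k$, all $k$ slots of the $j$th block have $w\cdot Y_t>\eta$. On that event, (12) and $\Lambda(z)\le\theta\eta/2$ give

$$
D_j\ge\kappa^{-6}e^{k\theta\eta-k\Lambda(z)}\ge2.
$$

The function $x\mapsto1+\tau(x-1)-x^\tau$ is nonnegative on $(0,\infty)$ and nondecreasing on $[1,\infty)$. It vanishes at $1$ together with its derivative, and its second derivative is at least $\tau(1-\tau)/4$ on $[1,2]$. It is therefore at least $\tau(1-\tau)/8$ for $x\ge2$. Consequently,

$$
\mathsf E[D_j^\tau\mid\mathcal G_{(j-1)k}]\le1-\zeta^k\tau(1-\tau)/8.
$$

Since $H_0=M_n(z)$ and $H_n=e^{U_n}$, it follows that

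$$
M_n(\tau z)\le\mathsf E H_n^\tau\le M_n(z)^\tau\exp\{-n\zeta^k\tau(1-\tau)/(8k)\}.
$$

Letting $n\to\infty$ proves (11) with $\gamma:=\min\{\theta\eta/2,\ \zeta^k/(8k)\}$.

Part (i) is trivial for $v=0$. Otherwise, apply (11) with $z=\theta v/\|v\|_*$ and $\tau=\|v\|_*$, noting that $\Lambda(z)\le0$.

For (ii), let $z^*$ be a limit point of a minimizing sequence in (5). Then $\|z^*\|_*=\theta^*$ and $\Lambda(z^*)=0$. Let $z:=(1+\epsilon)z^*$. If $\Lambda(z)>\gamma$, there is nothing to prove. Otherwise, (11) with $\tau=1/(1+\epsilon)$ gives $\Lambda(z)^+\ge\gamma\epsilon/(1+\epsilon)\ge\gamma\epsilon/2$. ∎

*Proof of Lemma III.3.* Consider $G(v,u):=g(v)u^{-p}$ as a function of independent variables in $[0,1]^N\times(0,\infty)$. Its second derivative in the direction $(h,\sigma)$ is

$$
2\|h\|_2^2u^{-p}-2p(\nabla g\cdot h)\sigma u^{-p-1}+p(p+1)g\sigma^2u^{-p-2}.
$$

We have $\|\nabla g\|_2^2=4\sum_i(1+v_i)^2\le2g$. Minimizing over $\sigma$ shows that the second derivative is at least

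$$
\frac{2}{p+1}\|h\|_2^2\,u^{-p}.
$$

Moreover, $G$ decreases in $u$, and $u(v)$ is concave. Hence, for $v,v'\in\mathcal V$ with $u(v),u(v')\le\bar u$, and for $\tau\in[0,1]$,

$$
\Psi((1-\tau)v+\tau v')\le(1-\tau)\Psi(v)+\tau\Psi(v')-\frac{A\tau(1-\tau)}{(p+1)\bar u^p}\|v'-v\|_2^2.\tag{13}
$$

So $\Psi$ is strictly convex. It tends to infinity as $u(v)\to0$, so the maximizer in (6) exists and is unique. Since $\Psi$ is smallest at $0$, we have $v(0)=0$. The Lipschitz property follows from $\|v\|_*\le1$ on $\mathcal V$.

(i) The first two bounds follow from $\Psi(0)=5NA$ and $\Psi\ge0$. Since the norm is monotone, there is $w\ge0$ with $\|w\|_*=1$ and $w\cdot q=\|q\|$. Evaluating (6) at $(1-a)w$ gives

$$
V(q)\ge(1-a)\|q\|-8NAa^{-p},\qquad 0<a\le1.\tag{14}
$$

The choice $a=(1+\|q\|)^{-1/(p+1)}$ proves the last bound.

(ii) If $u>u_0$, then $V(q)\le(1-u_0)\|q\|$. Combine this with (14) for $a=u_0/2$.

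(iii) If $v\ne0$, the derivative of $\tau\mapsto\tau v\cdot q-\Psi(\tau v)$ vanishes at $\tau=1$. Thus

$$
(1-u)\|q\|\ge v\cdot q=A(\nabla g\cdot v)u^{-p}+pAg\,(1-u)u^{-p-1}\ge A(1-u)u^{-p-1}.
$$

If $v_i>0$, then decreasing $v_i$ does not decrease $u(v)$. It therefore decreases $\Psi$ at an initial rate of at least $2Au^{-p}$. Optimality of $v$ forces $q_i\ge2Au^{-p}$.

(iv) The function $D(v'):=V(q)-v'\cdot q+\Psi(v')$ is convex and nonnegative, and it vanishes at $v$. Write $\ell:=\|v'-v\|_*$.

If $\ell\le u$, then $u(v')\le2u$. We apply (13) with $\bar u=2u$, divide by $\tau$, and let $\tau\to0$. Since $\ell^2\le N\|v'-v\|_2^2$, this gives $D(v')\ge A\ell^2/(K_pu^p)$. By convexity along rays from $v$, for every $v'\in\mathcal V$,

$$
D(v')\ge\frac{A}{K_pu^p}\,\ell\min\{\ell,u\}.
$$

Therefore,

$$
\begin{aligned}
V(q+x)-V(q)-v\cdot x&=\max_{v'\in\mathcal V}\{(v'-v)\cdot x-D(v')\}\\
&\le\sup_{\ell\ge0}\Big\{\ell\|x\|-\frac{A\,\ell\min\{\ell,u\}}{K_pu^p}\Big\}.
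\end{aligned}
$$

By the hypothesis on $x$, the expression in braces is nonpositive for $\ell>u$. For $\ell\le u$ it is at most $K_pu^p\|x\|^2/(4A)$. ∎

## Appendix B

*Proof of Theorem IV.1.* Fix $z\ge0$ with $\Lambda(z)>0$, and write $\theta:=\|z\|_*$ and $w:=z/\theta$. Set

$$
n:=\Big\lceil\frac{\theta B+\log(2\kappa^4)}{\Lambda(z)}\Big\rceil.
$$

Fix a policy and a time $t$. Let $W_k:=w\cdot(Y_{t+1}+\dots+Y_{t+k})$, and let $E$ be the event that $W_k\ge B$ for some $k\le n$. Let $\nu$ be the first such $k$ on $E$, and let $\nu:=n$ otherwise.

Consider the modified policy that agrees with the given one up to time $t+\nu$ and then runs a plan that attains $M_{n-\nu}(z)$. This is a valid policy, because the net inputs are observed. Given $\mathcal G_t$, it acts as a plan on slots $t+1,\dots,t+n$. Let $X$ be its total net input on these slots. Applying (2) at times $t$ and $t+\nu$, we obtain

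$$
\kappa^{-1}M_n(z)\le\mathsf E\,e^{z\cdot X}\le\kappa\,\mathsf E\big[e^{\theta W_\nu}M_{n-\nu}(z)\big].
$$

We have $W_\nu\le B+b$ on $E$, and $W_\nu<B$ with $\nu=n$ outside $E$. By (4), it follows that

$$
\kappa^{-4}\le\mathsf E\,e^{\theta W_\nu-\nu\Lambda(z)}\le e^{\theta(B+b)}\mathsf P(E)+e^{\theta B-n\Lambda(z)}.
$$

The last term is at most $\kappa^{-4}/2$. Hence $\mathsf P(E)\ge e^{-\theta(B+b)}/(2\kappa^4)$.

Under the original policy, $\|Q(t+k)\|\ge w\cdot Q(t+k)\ge W_k$. Thus, on $E$, at least one of the slots $t+1,\dots,t+n$ is an overflow slot. Summing over disjoint windows of length $n$, and recalling that the policy was arbitrary, we conclude that

$$
\mathcal J(B)\ge\frac{e^{-\theta(B+b)}}{2\kappa^4n}.\tag{15}
$$

If $\theta^*=0$, we can fix $z$ with $\theta$ arbitrarily small. Then $n=O(B)$, and the claim follows.

If $0<\theta^*<\infty$, take $z=(1+1/B)z^*$ with $z^*$ as in Lemma III.2(ii). Then $\Lambda(z)\ge\gamma/(2B)$, so $n=O(B^2)$. Also, $\theta(B+b)\le\theta^*B+\theta^*(1+2b)$. Substituting into (15) completes the proof. ∎

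## Appendix C

This appendix contains the proofs of Theorems V.1 and VI.2.

*Proof of Theorem V.1.* We condition on $\mathcal G_{t_0}$ and count time from $t_0$. We call a frame *high* if $u\le u_0$, and *low* otherwise. By Lemma III.3(ii), throughout a low frame, including its end, the norm of the backlog is at most

$$
B_0:=8NA(2/u_0)^{p+1}+bL_0.
$$

*Step 1: drift over a high frame.* Let the frame start at time $T$ from backlog $q$. Then $v\ne0$, and (7) gives $bL\le Au^{1-p}/K_p$. Together with Lemma III.3(iii) and $A\ge1$, this implies

$$
u\ge\|q\|^{-1/(p+1)},\qquad bL\le\|q\|/2,\qquad bL\le A\|q\|^\beta.\tag{16}
$$

It also implies that $q_i\ge bL$ whenever $v_i>0$. Hence no queue with positive weight is truncated at zero during the frame.

Let $x:=Q(T+L)-q$, and let $X$ be the total net input of the frame. Then $v\cdot x=v\cdot X$ and $\|x\|\le bL$. Lemma III.3(iv) and the second inequality in (7) give

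$$
\theta V(Q(T+L))\le\theta V(q)+\theta v\cdot X+\delta uL.
$$

By (2) and the first inequality in (7),

$$
\mathsf E\big[e^{\theta V(Q(T+L))+\delta uL}\mid\mathcal G_T\big]\le e^{\theta V(q)}.\tag{17}
$$

*Step 2: decomposition by the last low frame.* By enlarging $C$, we may assume that $B>B_0$ and $B\ge20NAB^\beta$. If $\|Q(m)\|\ge B$, then slot $m$ lies in a high frame. For $0\le j<m$, let $E_j$ be the event that $\|Q(m)\|\ge B$ and that the maximal run of consecutive high frames containing slot $m$ starts at time $j$.

For $j\ge1$, let $\Gamma_j\in\mathcal G_j$ be the event that a low frame ends at time $j$, and let $\Gamma_0$ be the whole space. Then $E_j\subseteq\Gamma_j$. On $\Gamma_j$, let $T$ be the first frame boundary at or after $j$ that either starts a low frame or is at least $m$. Set

$$
Z_j:=\exp\Big\{\theta V(Q(T))+\delta\sum uL\Big\},
$$

where the sum is over the frames between $j$ and $T$. There are at most $m-j$ of them, and all are high. By (17) and optional stopping,

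$$
\mathsf E[Z_j\mid\mathcal G_j]\le e^{\theta V(Q(j))}\le e^{\bar\theta\|Q(j)\|}\quad\text{on }\Gamma_j.\tag{18}
$$

On $E_j$, these frames all start before time $m$ and have total length at least $m-j$. By (16),

$$
\sum uL\ge(m-j)\big(\|Q(j)\|+b(m-j)\big)^{-1/(p+1)}.\tag{19}
$$

*Step 3: summation.* If the initial backlog is zero, the first frame is low and $E_0$ is empty. Otherwise, Markov's inequality, (18), (19) and $V\ge-5NA$ bound $\mathsf P(E_0)$ by the last term in (8).

Now let $j\ge1$, so that $\|Q(j)\|\le B_0$ on $\Gamma_j$. On $E_j$, the time $T$ is the end of the frame that contains slot $m$. Write $h:=\|Q(m)\|\ge B$. By (16), this frame starts from a backlog of norm at most $2h$, and its length satisfies $bL\le A(2h)^\beta$. By Lemma III.3,

$$
V(Q(T))\ge V(Q(m))-bL\ge h-20NAh^\beta\ge B-20NAB^\beta.
$$

Markov's inequality, (18) and (19) now give

$$
\sum_{j=1}^{m-1}\mathsf P(E_j)\le e^{-\theta B+20\bar\theta NAB^\beta+\bar\theta B_0}\sum_{k=1}^\infty\exp\big\{-\delta k(B_0+bk)^{-1/(p+1)}\big\}.
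$$

The series converges because $p\ge1$. This proves (8). ∎

*Proof of Theorem VI.2.* Fix an admissible law, and let $\gamma$ and $z^*$ be given by Lemma III.2 with $\theta=\theta^*$.

*Step 1: accuracy of the estimates.* Fix a plan and an observation string. Let $\sigma_k^2$ be the variance of the empirical frequency of this string in $k$ successive runs. By stationarity, this frequency is unbiased.

Let $U$ and $U'$ be the frequencies in two adjacent groups of $k$ runs. By (M), their joint law dominates $\kappa^{-1}$ times the product of their marginals. Thus $\mathsf E(U-U')^2\ge2\sigma_k^2/\kappa$, and

$$
\sigma_{2k}^2=\sigma_k^2-\tfrac14\mathsf E(U-U')^2\le\Big(1-\frac1{2\kappa}\Big)\sigma_k^2.
$$

Let $\Omega_n\in\mathcal G_{t_n}$ be the event that all $J_n$ frequencies in epoch $n$ are within $\eta_n$ of their means. For $n\ge\kappa$, Chebyshev's inequality and the choice of $j_n$ give $\mathsf P(\Omega_n^c)\le1/n$.

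For plans of length at most $n$ and $\|z\|_*\le n$, we have $|z\cdot X|\le bn^2$. On $\Omega_n$, the error in $\widehat M^\pi(z)$ is therefore at most $J_n\eta_ne^{bn^2}=e^{-bn^2}/2$. Hence, for all these plans and vectors,

$$
\tfrac12M^\pi(z)\le\widehat M^\pi(z)\le\tfrac32M^\pi(z).\tag{20}
$$

*Step 2: the estimated exponent.* Let $n$ be large, and suppose that $\Omega_n$ occurs. If $\|z\|_*\le\theta^*$, then (4) and (20) give $\widehat M_n(z)\le3\kappa/2<e^{\sqrt n}$.

For $z=(1+4/(\gamma\sqrt n))z^*$, Lemma III.2(ii) gives $\Lambda(z)\ge2/\sqrt n$. Thus $\widehat M_n(z)\ge e^{2\sqrt n}/(2\kappa)>e^{\sqrt n}$. For all large $n$, it follows that

$$
\theta^*/2\le(1-n^{-1/4})\theta^*\le\theta_n\le(1-n^{-1/4}/2)\theta^*.\tag{21}
$$

*Step 3: verification of the criterion.* Consider a frame of epoch $n$ with $u\le1/2$, and set $\tilde u:=\max\{u,n^{-1/4}/2\}$. By (21), the number $\tau:=\theta_n(1-u)/\theta^*$ satisfies $\tau\ge1/4$ and $1-\tau\ge\tilde u$. Lemma III.2(i) gives $\Lambda(\theta_nv)\le-\gamma\tilde u/4$. By (20) and (4), the plan selected in (10) satisfies

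$$
\kappa M^\pi(\theta_nv)\le3\kappa M_L(\theta_nv)\le3\kappa^2e^{-\gamma\tilde uL/4}.
$$

The choice of $L$ ensures that

$$
\tilde uL\ge\min\{1/u,\ n^{3/4}/2\},\qquad Lu^3\le2u.
$$

Hence there is $u_0\in(0,1/2]$, independent of $n$, such that for all large $n$ every frame with $u\le u_0$ satisfies (7) with $\theta=\theta_n$, $\bar\theta=\theta^*$ and $\delta=\gamma/16$. Frames with $u>u_0$ have length at most $\lceil u_0^{-2}\rceil$.

Cutting off the last frame does not affect the backlog during the phase. Theorem V.1 therefore applies on $\Omega_n$ with $t_0=t_n$, $\beta=4/5$, and a constant $C$ that does not depend on $n$. Its last term satisfies

$$
\sup_{\|q\|\le\sqrt m}\varepsilon(q,m)\to0\quad\text{as }m\to\infty.\tag{22}
$$

*Step 4: time averages.* We have $\|Q(t_n)\|\le bt_n\le\sqrt{d_n}$. By (8) with $B=n$, together with (21) and (22),

$$
\mathsf P(\|Q(t_n+d_n)\|\ge n)\to0.
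$$

Let $m_n:=\lceil n+ba_{n+1}\rceil^2$. The next exploration phase lasts $a_{n+1}$ slots, so $\mathsf P(\|Q(t_{n+1})\|>\sqrt{m_n})\to0$. Applying (8) once more, we obtain for each fixed $B\ge1$

$$
\limsup_{n\to\infty}\ \max_{m_n\le m\le d_{n+1}}\mathsf P(\|Q(t_{n+1}+m)\|\ge B)\le e^{-\theta^*B+CB^{4/5}}.
$$

This bound covers all but at most $a_{n+1}+m_n\le2d_n/n$ slots of epoch $n+1$. Since $\sum_{k\le n}d_k/k=o(\sum_{k\le n}d_k)$, the excluded slots have density zero. The bound on $\overline F(B)$ follows. ∎

## Appendix D

*Proof of Proposition VII.1.* Assumption (N) holds because all channels are off with positive probability.

(i) By symmetry, it suffices to consider $z_1\ge\dots\ge z_N\ge0$. The best rule probes the first $m$ channels and serves the first one that is on. Hence

$$
\Lambda(z)=\lambda\sum_{i=1}^Nz_i+\log\Big(r^m+\sum_{j=1}^m(1-r)r^{j-1}e^{-z_j}\Big).
$$

The argument of the logarithm is convex in $z$. On the polytope of ordered nonnegative vectors with sum $\theta$, it is therefore maximized at a vertex. The vertices are $(\theta/k)(e_1+\dots+e_k)$ for $1\le k\le N$, and at the $k$th vertex $\Lambda$ equals $f_{k,m}(\theta)$. The claim follows from (5).

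(ii) The condition forces $m\ge2$. Let $\theta':=\lambda^{-1}\log(1/r)$. Since $f_{1,m}(\theta')>0$, we have $\theta_{1,m}<\theta'$. For $k\ge m$,

$$
f_{k,N}(\theta')\le f_{k,m}(\theta')\le\log(1/r)+\log\big(r^m+r^{1/(N\lambda)}\big)\le0.
$$

These functions are convex and vanish at $0$, so $\theta_{k,m}$ and $\theta_{k,N}$ are both at least $\theta'$. Thus, with either $m$ or $N$ probes, the minimum in (i) is attained at some $k<m$. For such $k$ we have $f_{k,m}=f_{k,N}$, which proves the claim.

(iii) By the proof of (ii), $\theta^*(2)=\theta_{1,2}$ and $f_{N,2}'(0)\le0$. The latter gives $\lambda\le(1-r^2)/N<1-r$, so $\theta_{1,2}>0$.

Given a disjoint family, choose users $i$ and $j$ in different subsets. No rule can serve both, so for this family

$$
\Lambda\big(\tfrac\theta2(e_i+e_j)\big)=\lambda\theta+\log\big(r+(1-r)e^{-\theta/2}\big)>f_{1,2}(\theta),\qquad\theta>0.
$$

The right-hand side vanishes at $\theta=\theta_{1,2}$. By continuity, the left-hand side is positive at some smaller $\theta$, and the claim follows from (5). ∎
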